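# A SHORT PROOF OF THE PRINCIPAL PART FORMULA FOR THE SPACE OF PAIRS OF BINARY HERMITIAN FORMS

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a number field, and let $k_1=k(\alpha_0)$, with $\alpha_0^2=\beta_0\in k$, be a quadratic extension. The group $\mathrm{GL}(2)_{k_1}\times \mathrm{GL}(2)_k$ acts on pairs of binary Hermitian forms. Yukie found the principal part of the adjusted zeta function of this prehomogeneous vector space in Theorem (8.15) of [13]. His work is the global input to the density theorem of Kable and Yukie [4].

We give a short proof of this formula, for all $k$, $k_1$, characters and test functions allowed in [13]. The result is Theorem (6.2). The arXiv text of [13] has three slips which affect the statement: a sign, a shift of $s$ in one adjusting term, and a Galois conjugation in the bilinear form. We prove the corrected statement and explain the corrections in Remark (6.5).

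The only earlier proof we know is that of [13]. It inserts a smoothed Eisenstein series of rank two, estimates its Fourier coefficients, and moves double contour integrals. It also depends on Chapter 3 of [12] (paths, Shintani's lemma, the passing principle, Wright's principle), carried over to a non-split group. Taniguchi [10] uses smoothed Eisenstein series for the quaternionic form of the same space. None of these tools is needed here.

Instead we integrate over the two factors one after the other, beginning with $\mathrm{GL}(2)_k$, and take an elementary finite part each time. Pairs are sorted by the subspace they span in the quadratic space of Hermitian forms. The lines together give a regular value of an Epstein zeta function. The degenerate planes give one double Tate integral. The hyperbolic planes and their orthogonal complements give the two adjusting terms, by a single calculation.

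Several ideas come from earlier work. Our finite part is a variant of Zagier's renormalized integral [14]. Sorting matrices by rank is classical in the theory of Koecher's zeta functions [5]. The logarithmic weight in §4 arises as in the hyperbolic terms of the trace formula [2, §16]. Levy [8] studied truncated integrals of the Poisson formula for general representations, and [1], [9] connect truncation with the zeta function of binary quadratic forms. For binary cubic forms, Kogiso [6] simplified the calculation of the residues, and Lee and Takloo-Bighash [7] apply one finite part to both sides of the Poisson formula. The convergence argument in Lemma (2.2) is essentially that of [13]. Our contribution is to reduce the rank two problem to calculations of rank one.

We sort the rational points in §1, and introduce the zeta function and the finite part in §2. Single Hermitian forms are treated in §3, the adjusting terms in §4, and the unstable points in §5. The formula is assembled in §6.

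Our notation is close to that of [13]. We write $\sigma$, $\mathrm N$, $\mathrm{Tr}$ for the conjugation, norm and trace of $k_1/k$. The adele rings are $\mathbb A$, $\mathbb A_{k_1}$, and the groups of ideles of absolute value one are $\mathbb A^1$, $\mathbb A^1_{k_1}$. For $\lambda>0$, let $\underline\lambda\in\mathbb A^\times$ be the idele of absolute value $\lambda$ with finite components $1$ and equal positive infinite components. Define $\underline\lambda_{k_1}$ likewise, so that $\underline\lambda=\underline\lambda_{k_1}^2$. Idele class characters are normalized to be trivial on these elements. We put $\delta(\chi)=1$ if $\chi$ is trivial, and $\delta(\chi)=0$ otherwise. Measures give volume one to $\mathbb A/k$, to $\mathbb A^1/k^\times$, and to their analogues for $k_1$. On the ideles we use the product with $d^\times\lambda=d\lambda/\lambda$. Schwartz–Bruhat spaces are denoted by $\mathscr S$, and $\Phi_\lambda(x)=\Phi(\underline\lambda x)$. Finally,

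$$a(t_1,t_2)=\begin{pmatrix}t_1&0\\0&t_2\end{pmatrix},\qquad n(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad \nu=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

## §1 Pairs of binary Hermitian forms and their spans

Let $G_1=\mathrm{GL}(2)_{k_1}$, $G_2=\mathrm{GL}(2)_k$ and $G=G_1\times G_2$, regarded as groups over $k$. Let $T_i\subset B_i\subset G_i$ be the diagonal and lower triangular subgroups. Let $W$ be the space of matrices

$$y=\begin{pmatrix}y_0&y_1\\y_1^\sigma&y_2\end{pmatrix}\qquad(y_0,y_2\in k,\ y_1\in k_1),$$

on which $G_1$ acts by $y\mapsto g_1y\,{}^tg_1^\sigma$. Then $G$ acts on $V=W\otimes k^2$. We write $x\in V$ as $(x_1,x_2)$ or as $(x_{10},x_{11},x_{12};x_{20},x_{21},x_{22})$.

Let $L_0$ be the set of $x\in V_k$ for which $F_x(v)=\det(v_1x_1+v_2x_2)$ is irreducible over $k_1$. This is the set $L_0$ of [13, §1]; see also [3].

The form $\det y=y_0y_2-\mathrm N(y_1)$ makes $W$ a quadratic space, on which $G_1$ acts by similitudes. Let $\Pi_x\subset W_k$ be the span of $x_1,x_2$. Let $S_1$ be the set of $x$ for which $\Pi_x$ is a degenerate plane. Let $S_{23}$ be the set for which $\Pi_x$ is a line; it is the union of the strata $S_2,S_3$ of [13]. Put $\epsilon=a(0,1)\in W_k$ and

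$$w_1=(0,0,1;1,0,0),\qquad w_2=(0,1,0;0,\alpha_0,0),$$

$$Y_1=\{x\mid x_{10}=x_{11}=x_{20}=0\},\qquad Y_1^{\rm ss}=\{x\in Y_1\mid x_{12},x_{21}\ne0\}.$$

**Proposition (1.1)** *We have*

$$V_k=\{0\}\sqcup S_{23}\sqcup S_1\sqcup G_kw_1\sqcup G_kw_2\sqcup L_0.$$

*Moreover:*

(1) $S_{23}=\coprod_{\gamma\in G_{2k}/B_{2k}}\gamma\{(0,y)\mid y\in W_k\setminus\{0\}\}$.

(2) $S_1=\coprod_{\gamma\in G_k/(B_{1k}\times B_{2k})}\gamma Y^{\rm ss}_{1k}$.

(3) *Each point of $G_kw_i$ is $(\gamma_1,\gamma_2)w_i$ for exactly one $\gamma_2\in G_{2k}$ and one $\gamma_1$ in a fixed set of representatives of $G_{1k}/(T_{1k}\cup\nu T_{1k})$.*

*Proof.* The points of $S_{23}$ are the non-zero pure tensors, which gives (1).

The isotropic lines of $W_k$ are the lines $k\,\xi\,{}^t\xi^\sigma$ with $\xi\in\mathbb P^1(k_1)$. So $G_{1k}$ permutes them doubly transitively, and $B_{1k}$ is the stabilizer of $k\epsilon$. On $\epsilon^\perp=\{y_0=0\}$ the quadratic form is $-\mathrm N(y_1)$, which vanishes only on $k\epsilon$. Hence the radical of a degenerate plane is a line. Attach to $x\in S_1$ this line and the point $v\in\mathbb P^1(k)$ for which $v_1x_1+v_2x_2$ lies on it. This is an equivariant map onto $G_k/(B_{1k}\times B_{2k})$. Its fiber over $(k\epsilon,(1:0))$ is $Y^{\rm ss}_{1k}$, which gives (2).

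In the cases so far, $F_x$ has discriminant zero. Suppose now that $\Pi_x$ is a non-degenerate plane. The discriminants of $\Pi_x$ and $\Pi_x^\perp$ have product $\beta_0$ modulo squares, as one sees from $W_k=\Pi_{w_1}\perp\Pi_{w_2}$. So $F_x$ factors over $k_1$ exactly when $\Pi_x$ or $\Pi_x^\perp$ is hyperbolic, and they are never both hyperbolic. Hyperbolic planes correspond to unordered pairs of distinct isotropic lines. They therefore form the orbit of $\Pi_{w_1}$, with stabilizer $T_{1k}\cup\nu T_{1k}$. Their complements form the orbit of $\Pi_{w_2}$, with the same stabilizer. Since $G_{2k}$ acts simply transitively on the ordered bases of a plane, (3) and the decomposition of $V_k$ follow. Q.E.D.

## §2 The zeta function and the finite part

Let $G^0_{i\mathbb A}$ be the subgroup of $G_{i\mathbb A}$ where the determinant has absolute value one. Put $G^0_{\mathbb A}=G^0_{1\mathbb A}\times G^0_{2\mathbb A}$ and $[G_i]=G^0_{i\mathbb A}/G_{ik}$. Let $K=K_1\times K_2$ be the standard maximal compact subgroup, each factor having volume one. Put $d(\lambda)=a(\underline\lambda^{-1},\underline\lambda)$, with $\underline\lambda_{k_1}$ in place of $\underline\lambda$ for $G_1$. The Haar measure on $G^0_{i\mathbb A}$ is

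$$dg=\lambda^2\,d\kappa\,d^\times\lambda\,d^\times t_1\,d^\times t_2\,du\quad\text{for}\quad g=\kappa\,d(\lambda)a(t_1,t_2)n(u),\quad |t_1|=|t_2|=1.$$

If $n(u)$ is placed directly after $\kappa$, the factor $\lambda^2$ disappears. The volumes of $[G_1]$ and $[G_2]$ are denoted by $\mathfrak V_{k_1,2}$ and $\mathfrak V_2$.

Apart from the Poisson summation formula, we use the following standard facts. See [12] or [10, §4] for (A)–(C), and [11, Chapter VII] for (D).

**(A)** If $\Phi\in\mathscr S(\mathbb A^n)$ and $C\subset\mathrm{GL}(n)_{\mathbb A}$ is compact, there are non-negative $\Psi_j\in\mathscr S(\mathbb A)$ with $|\Phi(cx)|\le\prod_j\Psi_j(x_j)$ for all $c\in C$ and all $x$.

**(B)** If $\Psi\in\mathscr S(\mathbb A)$ and $l\ge1$, then $\sum_{x\in k}|\Psi(tx)|\ll\max(1,|t|^{-1})$ and $\sum_{x\in k^\times}|\Psi(tx)|\ll|t|^{-l}$.

**(C)** There is a compact set $C\subset G^0_{i\mathbb A}$ such that the elements $c\,d(\lambda)$ with $c\in C$, $\lambda\le1$ cover $[G_i]$, and $\int_{[G_i]}|f|\,dg\ll\int_0^1\sup_{c\in C}|f(c\,d(\lambda))|\,\lambda^2d^\times\lambda$.

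**(D)** For Schwartz–Bruhat functions $\Psi$ on $\mathbb A$ and on $\mathbb A\times\mathbb A_{k_1}$ respectively, the Tate integrals

$$\Sigma_1(\Psi,s)=\int_{\mathbb A^\times}|t|^s\Psi(t)\,d^\times t,$$

$$\Sigma_{1,1}(\Psi,(\chi_1,\chi_2),s_1,s_2)=\int_{\mathbb A^\times\times\mathbb A_{k_1}^\times}\chi_1(t_1)\chi_2(t_2)|t_1|^{s_1}|t_2|_{k_1}^{s_2}\Psi(t_1,t_2)\,d^\times t_1d^\times t_2$$

converge absolutely when all exponents have real part greater than $1$. By Tate's argument in each variable, $s_1(s_1-1)s_2(s_2-1)\Sigma_{1,1}$ is entire, and its value at $(1,1)$ is $\delta(\chi_1)\delta(\chi_2)\int\Psi$.

Define symmetric bilinear forms on $W$ and $V$ by

$$[y,y']_W=\mathrm{tr}(y\,\nu\,{}^ty'\nu)=y_0y_2'+\mathrm{Tr}(y_1^\sigma y_1')+y_2y_0',\qquad [x,x']=[x_1,x_2']_W+[x_2,x_1']_W.$$

With a fixed non-trivial character of $\mathbb A/k$, they define Fourier transforms $\mathscr F_W\phi$ and $\widehat\Phi$. On either factor of $G$ put

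$$g^\iota=\nu\,{}^tg^{-1}\nu=(\det g)^{-1}a(1,-1)\,g\,a(1,-1).$$

Both forms are unchanged when $g$ acts on one argument and $g^\iota$ on the other.

Let $\omega_1,\omega_2$ be idele class characters of $k_1,k$. Put $\omega(g)=\omega_1(\det g_1)\omega_2(\det g_2)$ and $\delta_\#(\omega)=\delta(\omega_1)\delta(\omega_2)$. As in [13], we assume that $\Phi\in\mathscr S(V_{\mathbb A})$ satisfies $\Phi=M_\omega\Phi$. This means that $\Phi(\kappa x)=\omega(\kappa)^{-1}\Phi(x)$ for $\kappa\in K$, so integrations over $K$ can be dropped. The pairs $(\Phi_\lambda,\omega)$ and $(\widehat\Phi,\omega^{-1})$ satisfy the same condition. For $S\subset V_k$ put $\Theta_S(\Phi,g)=\sum_{x\in S}\Phi(gx)$.

**Definition (2.1)** *The zeta function is*

$$Z(\Phi,\omega,s)=\int_0^\infty\lambda^s\int_{G^0_{\mathbb A}/G_k}\omega(g)\Theta_{L_0}(\Phi_\lambda,g)\,dg\,d^\times\lambda.$$

*Here and below, a subscript $+$ on such a Mellin transform restricts the integral to $\lambda\ge1$.*

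**Lemma (2.2)** *The integral $Z$ converges absolutely for $\mathrm{Re}(s)\gg0$, and $Z_+$ is entire.*

*Proof.* Let $x\in L_0$. Neither $\Pi_x$ nor $\Pi_x^\perp$ contains $\epsilon$. So either $x_{10}\neq0$, or both $x_{11}$ and $x_{20}$ are non-zero.

The element $\underline\lambda(d(\lambda_1),d(\lambda_2))$ multiplies $x_{ij}$ by $\underline{\rho_{ij}}$, where $\rho_{ij}=\lambda\lambda_1^{j-1}\lambda_2^{2i-3}$. Suppose $\lambda_1,\lambda_2\le1$. Then every $\rho_{ij}$ is at least $\lambda\lambda_1\lambda_2$, and

$$\rho_{10}=\lambda(\lambda_1\lambda_2)^{-1},\qquad \rho_{11}^2\rho_{20}=\lambda^3(\lambda_1\lambda_2)^{-1}.$$

So one of the eight $k$-coordinates of $x$ is non-zero and is scaled by at least $\lambda(\lambda_1\lambda_2)^{-1/3}$. By (A) and (B), on the set in (C) we have

$$\Theta_{L_0}(|\Phi_\lambda|,g)\ll\lambda^{-l}\max(1,\lambda^{-7})(\lambda_1\lambda_2)^{l/3-7}.$$

For every $l\ge21$ this is bounded in $g$, and the lemma follows. Q.E.D.

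We now define the finite part on $[G_i]$. For an adelic column vector $\xi$ over the relevant field, let $\|\xi\|$ be the product of the local norms. These are the maximum norm at finite places, the length at real places, and the square of the length at complex places. For $g\in G^0_{i\mathbb A}$ put

$$h(g)=\|g\,{}^t(0,1)\|,\qquad m(g)=\min\Big(1,\inf_{\gamma\in G_{ik}}h(g\gamma)\Big).$$

Thus $h(g)$ is the Iwasawa coordinate $\lambda$, and $m$ is a left $K_i$-invariant function on $[G_i]$ with $m(g^\iota)=m(g)$. If $\gamma\in G_{ik}\setminus B_{ik}$, Hadamard's inequality $|\det(\xi,\eta)|\le\|\xi\|\|\eta\|$ and the product formula give $h(g)h(g\gamma)\ge1$. Hence

$$0<m(g)\le\min(1,h(g)),\qquad m(g)=h(g)\ \text{ if }h(g)\le1.\tag{2.3}$$

**Definition (2.4)** *Let $f$ be a measurable function on $[G_i]$. Suppose that $\int_{[G_i]}f\,m^z\,dg$ converges absolutely for $\mathrm{Re}(z)\gg0$ and continues meromorphically to $\mathrm{Re}(z)>0$. Suppose also that it equals $p(1/z)+o(1)$, for a polynomial $p$, as $z\to0$ through positive values. Then we put*

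$$\int^*_{[G_i]}f\,dg=p(0).$$

The polynomial $p$ is unique, so $\int^*$ is linear. It is invariant under $g\mapsto g^\iota$. By dominated convergence, it is the ordinary integral when $f$ is integrable.

**Lemma (2.5)** *Let $\varphi$ be a function on $G^0_{i\mathbb A}/B_{ik}$. Suppose that*

$$M(z)=\int_{G^0_{i\mathbb A}/B_{ik}}\varphi\,h^z\,dg$$

*converges absolutely for $\mathrm{Re}(z)\gg0$ and continues meromorphically to $\mathbb C$. Then $\int^*_{[G_i]}\sum_{\gamma\in G_{ik}/B_{ik}}\varphi(g\gamma)\,dg$ exists and is the constant term of the Laurent expansion of $M$ at $0$.*

*Proof.* By unfolding and (2.3), for $\mathrm{Re}(z)\gg0$,

$$\int_{[G_i]}m(g)^z\sum_\gamma\varphi(g\gamma)\,dg=M(z)+\int_{h>1}\varphi\,(m^z-h^z)\,dg,$$

and all integrals converge absolutely. For any large $c$ and $0\le\mathrm{Re}(z)\le c$, the last integrand is bounded by the integrable function $2|\varphi|h^c$. So the last integral is holomorphic for $\mathrm{Re}(z)>0$ and tends to $0$ with $z$. Q.E.D.

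For a $G_k$-invariant set $S\subset V_k$ we define

$$I_S(\Phi,\omega)=\int^*_{[G_1]}\left(\int^*_{[G_2]}\omega(g)\Theta_S(\Phi,g)\,dg_2\right)dg_1,$$

where the inner finite part is required to exist for almost all $g_1$. Clearly $I_{\{0\}}=\delta_\#(\omega)\mathfrak V_{k_1,2}\mathfrak V_2\Phi(0)$, and $I_{L_0}$ is an ordinary integral. In §§4, 5 we show that $I_S$ exists for the other four sets of Proposition (1.1), and we compute it.

## §3 Single binary Hermitian forms

Let $\phi\in\mathscr S(W_{\mathbb A})$ satisfy $\phi(\kappa y)=\omega_1(\det\kappa)^{-1}\phi(y)$ for $\kappa\in K_1$. Put $R_{W,1}\phi(t)=\phi(t\epsilon)$. For $X\subset W_k$ and $g\in G^0_{1\mathbb A}$, put

$$\theta_X(\phi,\lambda,g)=\omega_1(\det g)\int_{\mathbb A^1/k^\times}\sum_{y\in X}\phi(\underline\lambda t\,gy)\,d^\times t.$$

Whenever $\phi$ is replaced by $\mathscr F_W\phi$, the character $\omega_1$ is replaced by $\omega_1^{-1}$. The Poisson formula then reads

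$$\theta_{W_k}(\phi,\lambda,g)=\lambda^{-4}\theta_{W_k}(\mathscr F_W\phi,\lambda^{-1},g^\iota).\tag{3.1}$$

Let $W^{\rm ss}_k$ be the set of non-singular forms. We need the zeta function of $W$ and the Epstein zeta function:

$$Z_W(\phi,s)=\int_0^\infty\lambda^s\int_{[G_1]}\theta_{W_k^{\rm ss}}(\phi,\lambda,g)\,dg\,d^\times\lambda,\qquad E(\phi,g,s)=\int_0^\infty\lambda^s\theta_{W_k\setminus\{0\}}(\phi,\lambda,g)\,d^\times\lambda.$$

The first is $Z_W(\phi,(1,\omega_1),s)$ in [13]. A non-singular form has $y_0\ne0$ or $y_1\ne0$. So on the set in (C),

$$\theta_{W^{\rm ss}_k}(\phi,\lambda,c\,d(\lambda_1))\ll\lambda^{-l}\max(1,\lambda^{-3})\lambda_1^{-1}.$$

Hence $Z_W$ converges for $\mathrm{Re}(s)\gg0$ and $Z_{W+}$ is entire. By (A) and (B), $E$ converges for $\mathrm{Re}(s)>4$ and $E_+$ is entire. By (3.1),

$$E(\phi,g,s)=E_+(\phi,g,s)+E_+(\mathscr F_W\phi,g^\iota,4-s)+\omega_1(\det g)\left(\frac{\mathscr F_W\phi(0)}{s-4}-\frac{\phi(0)}s\right).\tag{3.2}$$

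The set of forms of rank one is $\coprod_{\gamma\in G_{1k}/B_{1k}}\gamma\,k^\times\epsilon$. The element $d(\lambda_1)a(t_1,t_2)n(u)$ multiplies $\epsilon$ by $\underline{\lambda_1}\mathrm N(t_2)$. Therefore, for $\mathrm{Re}(z)>-1$,

$$\int_{G^0_{1\mathbb A}/B_{1k}}\theta_{k^\times\epsilon}(\phi,\lambda,g)h(g)^z\,dg=\delta(\omega_1)\lambda^{-2-z}\Sigma_1(R_{W,1}\phi,2+z).\tag{3.3}$$

The integral converges absolutely, and $\delta(\omega_1)$ comes from the variable $t_1$.

Let $Z_{W,(0)}(\phi,2)$ denote the constant term of $Z_W(\phi,s)$ at $s=2$, and let $\Sigma_1'$ be the derivative of $\Sigma_1$ in $s$.

**Proposition (3.4)** *The function $Z_W$ is meromorphic on $\mathbb C$, and*

$$\int^*_{[G_1]}E(\phi,g,2)\,dg=Z_{W,(0)}(\phi,2)+\delta(\omega_1)\big(\Sigma_1'(R_{W,1}\phi,2)+\Sigma_1'(R_{W,1}\mathscr F_W\phi,2)\big).$$

*Proof.* Integrate (3.1) over $[G_1]$. By (3.3) with $z=0$, the forms of rank one contribute a multiple of $\lambda^{-2}$ to each side. Integrating against $\lambda^s$ over $\lambda\le1$, we get, with a constant $c$,

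$$Z_W(\phi,s)=Z_{W+}(\phi,s)+Z_{W+}(\mathscr F_W\phi,4-s)+\delta(\omega_1)\mathfrak V_{k_1,2}\left(\frac{\mathscr F_W\phi(0)}{s-4}-\frac{\phi(0)}s\right)+\frac c{s-2}.$$

So $Z_{W,(0)}(\phi,2)$ is the value at $s=2$ of the first three terms.

The non-singular forms contribute $Z_{W+}(\phi,2)$ to $\int^*E_+(\phi,g,2)\,dg$. To the forms of rank one we apply Lemma (2.5). By (3.3),

$$M(z)=\delta(\omega_1)\Sigma_1(R_{W,1}\phi,2+z)\int_1^\infty\lambda^{-z}d^\times\lambda=\delta(\omega_1)\frac{\Sigma_1(R_{W,1}\phi,2+z)}z.$$

Thus

$$\int^*_{[G_1]}E_+(\phi,g,2)\,dg=Z_{W+}(\phi,2)+\delta(\omega_1)\Sigma_1'(R_{W,1}\phi,2).$$

The same holds for $\mathscr F_W\phi$. Now apply $\int^*$ to (3.2) at $s=2$. Q.E.D.

## §4 The adjusting terms

In this section $i$ is $1$ or $2$. For $u\in\mathbb A_{k_1}$ put $\alpha(u)=\|{}^t(1,u)\|^{-1}\le1$; this is the function $\alpha_{k_1}$ of [13]. Put $\chi=\omega_1(\omega_2\circ\mathrm N)^{-1}$ and

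$$\varphi_i(g_1)=\int_{G^0_{2\mathbb A}}\omega(g_1,g_2)\Phi((g_1,g_2)w_i)\,dg_2.$$

A diagonal element $t\in G^0_{1\mathbb A}$ acts on $\Pi_{w_i}\otimes\mathbb A$ with determinant $\mathrm N(\det t)$. So $(t,1)w_i=(1,t')w_i$ for some $t'$ with $\det t'=\mathrm N(\det t)$, and

$$\varphi_i(\kappa g_1t)=\chi(\det t)\varphi_i(g_1)\qquad(\kappa\in K_1).\tag{4.1}$$

**Definition (4.2)**

$$T^1_{{\rm st},i}(\Phi,\omega)=\delta(\chi)\int_{\mathbb A_{k_1}}\varphi_i(n(u))\log\alpha(u)\,du,\qquad T_{{\rm st},i}(\Phi,\omega,s)=\int_0^\infty\lambda^sT^1_{{\rm st},i}(\Phi_\lambda,\omega)\,d^\times\lambda.$$

**Proposition (4.3)** *For every $\Phi\in\mathscr S(V_{\mathbb A})$, the integral*

$$J(\Phi)=\int_{\mathbb A_{k_1}}\int_{G^0_{2\mathbb A}}|\Phi((n(u),g_2)w_i)|\,(1+|\log\alpha(u)|)\,dg_2\,du$$

*is finite, and $\int_0^\infty\lambda^rJ(\Phi_\lambda)\,d^\times\lambda<\infty$ for $r>6$. Hence $T_{{\rm st},i}$ is holomorphic for $\mathrm{Re}(s)>6$, and $T_{{\rm st},i+}$ is entire.*

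*Proof.* We first remove the logarithm. Let $x=\underline\lambda(n(u),g_2)w_i$ and $\Delta=\det(\underline\lambda g_2)$. The matrix with rows $(x_{j0},x_{j1},x_{j1}^\sigma,x_{j2})$, $j=1,2$, is $\underline\lambda g_2$ times

$$\begin{pmatrix}0&0&0&1\\1&u^\sigma&u&\mathrm N(u)\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}0&1&1&\mathrm{Tr}(u)\\0&\alpha_0&-\alpha_0&\mathrm{Tr}(\alpha_0u)\end{pmatrix}.$$

In both cases, $\Delta$ and $\Delta u$ are constant multiples of $2\times2$ minors of that matrix. On the support of $\Phi$, the finite part of $x$ lies in a compact set. So there is a polynomial $Q\ge1$ in the infinite part of $x$ such that, on this support,

$$\lambda^4\alpha(u)^{-1}=\|{}^t(\Delta,\Delta u)\|\le Q(x).$$

It follows that $1+|\log\alpha(u)|\le(1+4|\log\lambda|)Q(x)$. The function $Q\Phi$ is Schwartz–Bruhat, and $|\log\lambda|$ is absorbed by varying $r$. So it suffices to prove convergence for $r>6$ without the weight.

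Write $\underline\lambda g_2=\kappa\,a(b_1,b_2)n(u_2)$. Then

$$\lambda^r\,d^\times\lambda\,dg_2=\tfrac12|b_1|^{r/2-1}|b_2|^{r/2+1}d\kappa\,d^\times b_1d^\times b_2\,du_2.$$

By (A), we may drop $\kappa$ and replace the test function by a non-negative one. It is evaluated at

$$\begin{aligned}&(0,\,0,\,b_1;\ b_2,\ b_2u^\sigma,\ b_2(u_2+\mathrm N(u)))&&(i=1),\\&(0,\,b_1,\,b_1\mathrm{Tr}(u);\ 0,\ b_2(u_2+\alpha_0),\ b_2\mathrm{Tr}((u_2+\alpha_0)u))&&(i=2).\end{aligned}\tag{4.4}$$

Integration over $u$ and $u_2$ gives $|b_2|^{-3}\Psi(b_1,b_2)$ for $i=1$, and $|b_1|^{-1}|b_2|^{-2}\Psi(b_1,b_2)$ for $i=2$, with $\Psi\in\mathscr S(\mathbb A^2)$. In both cases we are left with a double Tate integral whose exponents are $r/2-1$ and $r/2-2$. It converges for $r>6$.

Finally, by (A) there is $\Phi'\in\mathscr S(V_{\mathbb A})$ with $|\Phi|\le\Phi'_\lambda$ for $1\le\lambda\le2$. Then $J(\Phi)\le J(\Phi'_\lambda)$, which is finite for almost all such $\lambda$. Q.E.D.

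**Proposition (4.5)** $\ I_{G_kw_i}(\Phi,\omega)=-\frac12T^1_{{\rm st},i}(\Phi,\omega)$.

*Proof.* Let $\mathrm{Re}(z)>0$. By Proposition (1.1)(3),

$$\int_{G^0_{\mathbb A}/G_k}m(g_1)^z\omega(g)\Theta_{G_kw_i}(\Phi,g)\,dg=\frac12\int_{G^0_{1\mathbb A}/T_{1k}}m(g_1)^z\varphi_i(g_1)\,dg_1.\tag{4.6}$$

Write $g_1=\kappa\,n(u)a(t_1,t_2)d(\lambda)$. By (4.1), $\varphi_i(g_1)=\chi(t_1t_2)\varphi_i(n(u))$. Also $h(g_1)=\lambda$ and $h(g_1\nu)=(\alpha(u)\lambda)^{-1}$. By (2.3), $m(g_1)$ equals $\lambda$ for $\lambda\le1$, and equals $(\alpha(u)\lambda)^{-1}$ for $\lambda\ge\alpha(u)^{-1}$. Therefore

$$\int_0^\infty m(g_1)^z\,d^\times\lambda=\frac2z+\int_1^{1/\alpha(u)}m(g_1)^z\,d^\times\lambda.$$

The last integral is bounded in absolute value by $-\log\alpha(u)$, and tends to $-\log\alpha(u)$ as $z\to0$.

The same calculation with absolute values, together with Proposition (4.3), shows that (4.6) converges absolutely. In particular, the inner integral over $[G_2]$ is an ordinary one for almost all $g_1$. By dominated convergence, (4.6) equals

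$$\frac{\delta(\chi)}z\int_{\mathbb A_{k_1}}\varphi_i(n(u))\,du-\frac12T^1_{{\rm st},i}(\Phi,\omega)+o(1).$$

Q.E.D.

## §5 Contributions from $S_{23}$ and $S_1$

Put $R_2\Phi(y)=\Phi(0,y)$ and

$$\begin{aligned}F_{-1}(\Phi,\omega,2)={}&\delta(\omega_2)Z_{W,(0)}(R_2\Phi,2)\\&+\delta_\#(\omega)\big(\Sigma_1'(R_{W,1}R_2\Phi,2)+\Sigma_1'(R_{W,1}\mathscr F_WR_2\Phi,2)\big).\end{aligned}$$

This is the distribution (8.7) of [13].

**Proposition (5.1)** $\ I_{S_{23}}(\Phi_\lambda,\omega)=\lambda^{-2}F_{-1}(\Phi,\omega,2)$.

*Proof.* Fix $g_1$ and apply Lemma (2.5) on $[G_2]$, using Proposition (1.1)(1). The element $d(\lambda_2)a(t_1,t_2)n(u)$ sends $(0,y)$ to $(0,\underline{\lambda_2}t_2y)$. So

$$M(z)=\delta(\omega_2)\lambda^{-2-z}E(R_2\Phi,g_1,2+z).$$

By (3.2), this is meromorphic on $\mathbb C$ and holomorphic at $z=0$. Hence the inner finite part is $\delta(\omega_2)\lambda^{-2}E(R_2\Phi,g_1,2)$. The outer one is given by Proposition (3.4). Q.E.D.

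For $S_1$ we put

$$R_1\Phi(x_{12},x_{21})=\int_{\mathbb A}\Phi(0,0,x_{12};0,x_{21},x_{22})\,dx_{22},\qquad \delta_{\mathfrak d_1}(\omega)=\delta(\omega_1|_{\mathbb A^\times}\omega_2^{-1})\,\delta(\omega_1^2).$$

Define numbers $c_{i,j}$ by the Laurent expansion

$$\delta_{\mathfrak d_1}(\omega)\Sigma_{1,1}(R_1\Phi,(\omega_2,\omega_1),s_1,s_2)=\sum_{i,j\ge-1}c_{i,j}(s_1-1)^i(s_2-1)^j.$$

The distributions (8.4) of [13] are

$$\begin{aligned}F_{-1}(\Phi,\omega,4)&=\tfrac12c_{0,0}+\tfrac14c_{-1,1}+c_{1,-1},\\F_{-2}(\Phi,\omega,4)&=c_{-1,0}+2c_{0,-1},\\F_{-3}(\Phi,\omega,4)&=2c_{-1,-1}.\end{aligned}$$

By (D), $F_{-3}(\Phi,\omega,4)=2\delta_\#(\omega)\int_{Y_{1\mathbb A}}\Phi$. The subspace $Y_1$ is its own orthogonal complement for $[\ ,\ ]$, so $\Phi$ and $\widehat\Phi$ have the same integral over $Y_{1\mathbb A}$. Thus

$$F_{-3}(\widehat\Phi,\omega^{-1},4)=F_{-3}(\Phi,\omega,4).\tag{5.2}$$

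**Proposition (5.3)** $\ I_{S_1}(\Phi_\lambda,\omega)=\lambda^{-4}\sum_{j=1}^3(-\log\lambda)^{j-1}F_{-j}(\Phi,\omega,4)$.

*Proof.* Consider

$$M(\Phi,z)=\int_{G^0_{\mathbb A}/(B_{1k}\times B_{2k})}h(g_1)^z\omega(g)\Theta_{Y_{1k}^{\rm ss}}(\Phi,g)\,dg.$$

We may take $g_j=d(\lambda_j)a(t_{j1},t_{j2})n(u_j)$. On $Y_1$, the unipotent part only adds $\mathrm{Tr}(u_1x_{21})+u_2x_{12}$ to $x_{22}$. Since $x_{12}\neq0$, the sum over $x_{22}$ and the integral over $u_2$ combine into an integral over $\mathbb A$. The unipotent integration therefore turns the theta series into

$$(\lambda_1\lambda_2)^{-1}\sum_{x_{12}\in k^\times,\ x_{21}\in k_1^\times}R_1\Phi\big(\underline{\lambda_1}\,\underline{\lambda_2}^{-1}q_1x_{12},\ \underline{\lambda_2}\,q_2x_{21}\big),$$

where $q_1=\mathrm N(t_{12})t_{21}$ and $q_2=t_{11}t_{12}^\sigma t_{22}$. In the coordinates $q_1,q_2,t_{12},t_{22}$,

$$\omega(g)=\omega_2(q_1)\omega_1(q_2)\cdot\frac{\omega_2(t_{22})}{\omega_1(t_{22})}\cdot\frac{\omega_1(t_{12}/t_{12}^\sigma)}{\omega_2(\mathrm N(t_{12}))}.$$

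The integral over $t_{22}$ vanishes unless $\omega_2=\omega_1|_{\mathbb A^\times}$, and then the last factor is $\omega_1(t_{12}^\sigma)^{-2}$. So the variables $t_{12},t_{22}$ give $\delta_{\mathfrak d_1}(\omega)$.

The two arguments of $R_1\Phi$ have absolute values $\mu_1=\lambda_1/\lambda_2$ and $\mu_2=\lambda_2^2$, over $k$ and $k_1$ respectively. We have

$$\lambda_1^{1+z}\lambda_2\,d^\times\lambda_1d^\times\lambda_2=\tfrac12\mu_1^{1+z}\mu_2^{1+z/2}\,d^\times\mu_1d^\times\mu_2.$$

Hence $M(\Phi,z)$ converges absolutely for $\mathrm{Re}(z)>0$, and

$$\begin{aligned}M(\Phi,z)&=\tfrac12\delta_{\mathfrak d_1}(\omega)\Sigma_{1,1}\big(R_1\Phi,(\omega_2,\omega_1),1+z,1+\tfrac z2\big)\\&=\frac{F_{-3}(\Phi,\omega,4)}{2z^2}+\frac{F_{-2}(\Phi,\omega,4)}{2z}+F_{-1}(\Phi,\omega,4)+O(z).\end{aligned}$$

Since $R_1(\Phi_\lambda)=\lambda^{-1}(R_1\Phi)_\lambda$, we also have $M(\Phi_\lambda,z)=\lambda^{-4-2z}M(\Phi,z)$.

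By Proposition (1.1)(2) and $0<m\le h$, the absolute convergence shows that the inner integral in $I_{S_1}$ is an ordinary one for almost all $g_1$. Lemma (2.5) on $[G_1]$ now identifies $I_{S_1}(\Phi_\lambda,\omega)$ with the constant term of $\lambda^{-4-2z}M(\Phi,z)$. Q.E.D.

## §6 The principal part formula

As in (8.12) of [13], put

$$F(\Phi,\omega,s)=\frac{F_{-1}(\Phi,\omega,2)}{s-2}+\sum_{j=1}^3\frac{F_{-j}(\Phi,\omega,4)}{(s-4)^j}.$$

**Definition (6.1)** *The adjusted zeta function is*

$$Z_{\rm ad}(\Phi,\omega,s)=Z(\Phi,\omega,s)-\tfrac12T_{{\rm st},1}(\Phi,\omega,s)-\tfrac12T_{{\rm st},2}(\Phi,\omega,s).$$

**Theorem (6.2)** *If $\Phi=M_\omega\Phi$, then*

$$\begin{aligned}Z_{\rm ad}(\Phi,\omega,s)={}&Z_+(\Phi,\omega,s)+Z_+(\widehat\Phi,\omega^{-1},8-s)\\&-\frac12\sum_{i=1,2}\Big(T_{{\rm st},i+}(\Phi,\omega,s)+T_{{\rm st},i+}(\widehat\Phi,\omega^{-1},8-s)\Big)\\&+\delta_\#(\omega)\mathfrak V_{k_1,2}\mathfrak V_2\left(\frac{\widehat\Phi(0)}{s-8}-\frac{\Phi(0)}s\right)\\&-F(\widehat\Phi,\omega^{-1},8-s)-F(\Phi,\omega,s).\end{aligned}$$

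*The terms in the first two lines on the right are entire.*

*Proof.* For $g\in G^0_{\mathbb A}$, the Poisson formula gives

$$\omega(g)\Theta_{V_k}(\Phi_\lambda,g)=\lambda^{-8}\omega^{-1}(g^\iota)\Theta_{V_k}((\widehat\Phi)_{1/\lambda},g^\iota).$$

We have shown that $I_S$ exists for each of the six sets in Proposition (1.1), so $I_{V_k}$ exists and is their sum. Both finite parts are invariant under $\iota$. Therefore

$$I_{V_k}(\Phi_\lambda,\omega)=\lambda^{-8}I_{V_k}((\widehat\Phi)_{1/\lambda},\omega^{-1}).\tag{6.3}$$

Write $I_{V_k}=A+U$, where

$$A=I_{L_0}+I_{G_kw_1}+I_{G_kw_2},\qquad U=I_{\{0\}}+I_{S_{23}}+I_{S_1}.$$

By Proposition (4.5), $Z_{\rm ad}(\Phi,\omega,s)=\int_0^\infty\lambda^sA(\Phi_\lambda,\omega)\,d^\times\lambda$ for $\mathrm{Re}(s)\gg0$. The part over $\lambda\geq1$ is $Z_{{\rm ad}+}=Z_+-\frac12\sum_iT_{{\rm st},i+}$. Its terms are entire by Lemma (2.2) and Proposition (4.3).

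For $\mathrm{Re}(s)>b$ we have $\int_0^1\lambda^{s-b}(-\log\lambda)^j\,d^\times\lambda=j!/(s-b)^{j+1}$. For $\mathrm{Re}(s)<b$, the integral over $\lambda\ge1$ is the negative of this rational function. Put

$$P(\Phi,\omega,s)=\frac{\delta_\#(\omega)\mathfrak V_{k_1,2}\mathfrak V_2\Phi(0)}s+F(\Phi,\omega,s)+\frac{F_{-3}(\Phi,\omega,4)}{(s-4)^3}.$$

By Propositions (5.1) and (5.3), the integral of $\lambda^sU(\Phi_\lambda,\omega)$ over $\lambda\le1$ is $P(\Phi,\omega,s)$ for $\mathrm{Re}(s)>4$. The integral over $\lambda\ge1$ is $-P(\Phi,\omega,s)$ for $\mathrm{Re}(s)<0$.

Integrate (6.3) against $\lambda^s$ over $\lambda\le1$, and replace $\lambda$ by $1/\lambda$ on the right. For $\mathrm{Re}(s)\gg0$ we obtain

$$\begin{aligned}Z_{\rm ad}(\Phi,\omega,s)={}&Z_{{\rm ad}+}(\Phi,\omega,s)+Z_{{\rm ad}+}(\widehat\Phi,\omega^{-1},8-s)\\&-P(\Phi,\omega,s)-P(\widehat\Phi,\omega^{-1},8-s).\end{aligned}$$

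The last terms of the two functions $P$ cancel by (5.2). This is the stated formula. Q.E.D.

**Corollary (6.4)** (1) *The function $Z_{\rm ad}(\Phi,\omega,s)$ is meromorphic on $\mathbb C$ and equals $Z_{\rm ad}(\widehat\Phi,\omega^{-1},8-s)$. Its poles lie among $s=0,2,4,6,8$, with orders at most $1,1,2,1,1$.*

(2) *The function $Z(\Phi,\omega,s)$ continues meromorphically to $\mathrm{Re}(s)>6$. It is holomorphic there apart from at most a simple pole at $s=8$, with residue $\delta_\#(\omega)\mathfrak V_{k_1,2}\mathfrak V_2\widehat\Phi(0)$.*

*Proof.* The function $\Phi$ is even, because $(1,-I_2)\in K$ and $\omega(1,-I_2)=1$. So $\Phi$ is the Fourier transform of $\widehat\Phi$, and the formula of the theorem is symmetric. The terms of order three at $s=4$ cancel by (5.2). This gives (1). Part (2) follows from the theorem and Proposition (4.3). Q.E.D.

**Remark (6.5)** Theorem (6.2) is Theorem (8.15) of the arXiv text of [13], with the following three corrections.

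(1) The term $F(\widehat\Phi,\omega^{-1},8-s)$ is printed there with a plus sign. Integrating (8.11) of [13] gives the minus sign. The minus sign is also needed for the cancellation of the triple pole asserted in Remark (8.17) there.

(2) Our $T^1_{{\rm st},2}$ and $T_{{\rm st},2}$ are those of (5.15) of [13]. Indeed, the set summed over there is $G_{2k}w_2$, and the torus integral gives $\delta(\chi)$ by (4.1).

For $i=1$, let $R_{0,1}\Phi(x_{12},x_{20},x_{21})=\int_{\mathbb A}\Phi(0,0,x_{12};x_{20},x_{21},x_{22})\,dx_{22}$. By (4.4), with $u_0=u^\sigma$,

$$\begin{aligned}T^1_{{\rm st},1}(\Phi_\lambda,\omega)=\frac{\delta(\chi)}\lambda\int_{\mathbb R_+\times(\mathbb A^1)^2\times\mathbb A_{k_1}}&R_{0,1}\Phi(\underline\lambda\,\underline\mu^{-1}q_1,\ \underline\lambda\,\underline\mu q_2,\ \underline\lambda\,\underline\mu q_2u_0)\\&\times\omega_2(q_1q_2)\,\mu\log\alpha(u_0)\,d^\times\mu\,d^\times q_1d^\times q_2\,du_0.\end{aligned}$$

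So our $T^1_{{\rm st},1}(\Phi,\omega)$ is exactly $T^1_{{\rm st},1}(\Phi,\omega,1)$ of (4.19) of [13]. Formula (8.14) there treats the adjusting term as the Mellin transform of this distribution, as we do. However, Definition (4.3) there omits the factor $\lambda^{-1}$ above. Its $\mu_1^s$ should be $\mu_1^{s-1}$, and with this change the adjusting terms agree.

(3) The bilinear form printed in [13] is our $[x,x'^{\,\sigma}]$. For that form, the adjoint of $g_1$ involves $\sigma$, contrary to the identity stated there. We have used the form for which the identity holds. If the printed form is kept, one composes $\iota$ with $\sigma$ on $G_1$. The same proof then gives the theorem with $((\omega_1\circ\sigma)^{-1},\omega_2^{-1})$ in place of $\omega^{-1}$.
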